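\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\dm}{/\!\!/}
\newcommand{\Cc}{\mathcal C}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cond}[thm]{Condition}

\begin{document}

\begin{center}
{\LARGE\bf A relational approach to semidirect\\[4pt] products of association schemes}

\vskip .6cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
French constructed a semidirect product from an action of one association scheme on another, and
proved that every semidirect product satisfying a certain condition arises in this way. We give a
short proof of both results. We characterize the isomorphisms between normal quotients of two
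schemes by a property of their graphs, and use a single counting formula to show that the last axiom
for an action is equivalent to the regularity axiom for its product.
\end{abstract}

\section{Introduction}

Association schemes form a class of combinatorial structures to which much of group theory extends.
We first set up the language that we need; Zieschang's book \cite{Z} is a general reference.

All sets are finite, and maps act on the right. For binary relations $P$ and $Q$, we write $PQ$ for
the composite (first $P$, then $Q$), $P^*$ for the transpose, and $xP$ for $\{x':(x,x')\in P\}$. We
call $P\subseteq X\times X'$ \emph{total} if $xP\neq\emptyset$ for all $x\in X$. Two sets
\emph{meet} if they have a common element. Directly from the definitions,
\begin{equation}\label{eq:meet}
QP\text{ meets }W\iff Q\text{ meets }WP^*,\qquad
PQ\text{ meets }W\iff Q\text{ meets }P^*W.
\end{equation}

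A \emph{scheme} on a nonempty set $X$ is a partition $S$ of $X\times X$ which contains the diagonal
$1=1_X$, is closed under transposition, and is \emph{regular}: for $p,q,s\in S$, the
\emph{intersection number} $m_{pq}^s=|xp\cap x'q^*|$ is the same for all $(x,x')\in s$. For example,
the graphs of the right translations of a group form a scheme; schemes of this kind are called
\emph{thin}.

We identify a subset of $S$ with the union of its members, and call such a union an
\emph{$S$-relation}. A member of $S$ which meets an $S$-relation is contained in it. By regularity,
every member of $S$ is total, and a composite of $S$-relations is an $S$-relation. This composite is
the usual complex product. In particular, the customary statement $|pq|=1$ means that the relation
$pq$ is a single member of $S$.

A \emph{closed subset} of $S$ is an $S$-relation $K$ which is an equivalence relation. It is
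\emph{normal} if $sK=Ks$ for all $s\in S$. The classes $xK$ are its \emph{cosets}, and they all have
the same size. The members of $K$ restrict on each coset to a scheme, the \emph{subscheme} on that
coset, and keep their intersection numbers. The \emph{quotient} $S\dm K$ is the scheme on $X/K$ with
members
\[s^K=\{(xK,x'K):(x,x')\in KsK\}\qquad(s\in S).\]
A \emph{morphism} of schemes is a map of the underlying sets which sends each member $s$ into a
member, called the image of $s$. An example is the projection $\pi:S\to S\dm K$. An
\emph{isomorphism} is a bijection which sends members onto members. Sets and schemes with a chosen
basepoint, and maps preserving basepoints, are called \emph{based}. A quotient is based at the coset
of the basepoint.

A split extension of groups is determined by an action of the quotient on the kernel, and one would
like a similar description for schemes. Bang, Hirasaka and Song \cite{BHS} defined a semidirect
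product in which both factors appear as closed subsets; see also \cite[7.4]{Z} and the generalization
by Bang and Song \cite{BS}. French \cite{F} asked only that the projection split.

\begin{defn}\label{def:semi}
A scheme $S$ is a \emph{semidirect product of $T$ by $U$} if it has a closed subset $\tilde T$ whose
subscheme on some coset is isomorphic to $T$, and there is a morphism $i:U\to S$ for which
$i\pi:U\to S\dm\tilde T$ is an isomorphism.
\end{defn}

\begin{cond}\label{con:hyp}
The relation $\tilde t(ui)$ is a member of $S$ for all $\tilde t\in\tilde T$ and $u\in U$.
\end{cond}

French introduced actions $\zeta$ of $U$ on $T$ and their products $U\ltimes_\zeta T$. His main
theorem has two halves. First, $U\ltimes_\zeta T$ is a scheme, and is a semidirect product satisfying
Condition~\ref{con:hyp}, with $\tilde T$ normal \cite[Corollary 4.9, Propositions 5.1--5.3]{F}.
Second, every semidirect product satisfying Condition~\ref{con:hyp} is isomorphic to some
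$U\ltimes_\zeta T$ \cite[Theorems 7.19, 7.20]{F}. Our goal is a simpler proof of both halves. We keep
French's definitions and use none of his results.

There are two simplifications. An action consists of isomorphisms between quotients by normal closed
subsets, and in \cite[7.3--7.17]{F} these are extracted from a semidirect product step by step, using
a valency formula and several arguments with configurations of points. We show instead that a
relation is the graph of such an isomorphism exactly when its left translates and its right
translates form the same partition. The proof involves no counting, and normality takes one line. In
a semidirect product, Condition~\ref{con:hyp} supplies such partitions almost at once.

The second simplification concerns the composition axiom for actions. We form the product without
assuming this axiom, and show that the axiom holds if and only if the product is regular. One formula
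gives both implications. Thus the composition axiom needs no separate verification in the second half
of the theorem, and the isomorphism asserted there becomes an equality of partitions.

Several of the ingredients have precedents. Counting one coset at a time, and comparing an arbitrary
pair with a pair of basepoints, are French's ideas \cite[Lemmas 4.8, 7.18]{F}. Encoding a bijection
between quotient sets by a relation $R$ with $RR^*R=R$ goes back to Riguet \cite{R}, and Lambek
\cite{L} treated Goursat's theorem in this way. For thin schemes, the correspondence between such
relations and quotient isomorphisms appears in the work of Givant \cite{G} and Givant and Andr\'eka
\cite{GA} on relation algebras, and of Hirasaka, Kim and Ponomarenko \cite[Section 4]{HKP} on
quasiregular coherent configurations. Lemma~\ref{lem:link} is a version for arbitrary schemes.

In Sections~\ref{sec:link} and~\ref{sec:label} we recall French's definitions and translate them into
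relations. The first half of the theorem is proved in Sections~\ref{sec:act} and~\ref{sec:prop}.
Section~\ref{sec:example} contains two examples, and the second half is proved in
Section~\ref{sec:action}.

\section{Links between schemes}\label{sec:link}

Let $A$ and $B$ be based schemes on $X$ and $X'$. A morphism from $A$ to $B$ in French's category,
which we call a \emph{$\Cc$-morphism}, is a triple $\phi=(K,L,f)$, where $K$ and $L$ are normal
closed subsets of $A$ and $B$, and $f:A\dm K\to B\dm L$ is a based isomorphism. Its \emph{graph} is
\[R=\{(x,x')\in X\times X':(xK)f=x'L\}.\]

\begin{defn}\label{def:link}
A relation $R\subseteq X\times X'$ is a \emph{link} from $A$ to $B$ if the sets $\{aR:a\in A\}$ and
$\{Rb:b\in B\}$ are equal and form a partition of $X\times X'$. (Different $a$, or different $b$, may
give the same block.) A link is \emph{based} if it contains the pair of basepoints.
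\end{defn}

If $R$ is a link, then $R^*$ is a link from $B$ to $A$, both are total, and $R=1R$ is one of the
blocks.

\begin{lem}\label{lem:link}
Taking graphs is a bijection from the $\Cc$-morphisms $A\to B$ to the based links from $A$ to $B$.
If $(K,L,f)$ has graph $R$, then $K=RR^*$, $L=R^*R$, $KR=R=RL$, and
\begin{align}
(x,x')\in Rb&\iff((xK)f,x'L)\in b^L,\label{eq:block}\\
aR=Rb&\iff a^Kf=b^L.\label{eq:match}
\end{align}
\end{lem}

\begin{proof}
Let $R$ be the graph of $(K,L,f)$. The formulas for $K$, $L$ and $R$ hold because $f$ is a bijection
of cosets, and they show that $R$ determines $(K,L,f)$. By normality, $aR=(KaK)R$ and $Rb=R(LbL)$.
Hence $aR$ and $Rb$ are the preimages of $a^Kf$ and $b^L$ under the surjection
$(x,x')\mapsto((xK)f,x'L)$. This gives \eqref{eq:block} and \eqref{eq:match}, and shows that $R$ is a
link, which is based because $f$ is.

Conversely, let $R$ be a based link. The relation $K=RR^*$ is reflexive and symmetric. If $a\in A$
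meets $K$, then $aR$ meets $R$ by \eqref{eq:meet}, so $aR=R$ and $a\subseteq aK=K$. Therefore $K$ is
an $A$-relation and $KR=R$. It follows that $KK=K$, so $K$ is closed. Given any $a\in A$, choose $b$
with $aR=Rb$. Then
\[Ka\subseteq KaRR^*=KRbR^*=RbR^*=aK.\]
Transposing the same inclusion for $a^*$ gives $aK\subseteq Ka$, so $K$ is normal. Applied to $R^*$,
this argument shows that $L=R^*R$ is a normal closed subset of $B$.

If $(x,x')\in R$, then $xR\subseteq x'R^*R\subseteq xRR^*R=xR$, so $xR=x'L$; likewise $x'R^*=xK$.
Thus $R$ is the graph of a based bijection $f:X/K\to X'/L$. When $aR=Rb$, we have
$R^*(KaK)R=R^*aR=Lb=LbL$, which says that $f$ sends $a^K$ onto $b^L$. So $f$ is an isomorphism.
\end{proof}

We next recall the operations on $\Cc$-morphisms from \cite[Section 2]{F}. The identity is
$(1,1,\mathrm{id})$, and $\phi^*=(L,K,f^{-1})$. For $\phi_1=(K_1,L_1,f_1)$ from $A$ to $B$, one
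writes $\phi\leq\phi_1$ if $K\subseteq K_1$, $L\subseteq L_1$, and $(xK)f\subseteq(xK_1)f_1$ for all
$x$. If $\psi=(M,N,g)$ goes from $B$ to $C$, then $\phi\psi=(K',N',h)$, where
\begin{align*}
K'&=\{a\in A:a^Kf=b^L\text{ and }b^Mg=1^N\text{ for some }b\in B\},\\
N'&=\{c\in C:1^Kf=b^L\text{ and }b^Mg=c^N\text{ for some }b\in B\},
\end{align*}
and $(xK')h=x''N'$ whenever $x'\in(xK)f$ and $x''\in(x'M)g$. The next proof shows in particular that
this defines a $\Cc$-morphism.

\begin{lem}\label{lem:dict}
Under the bijection of Lemma~\ref{lem:link}, the identity, the operation $*$, the order and the
composition correspond to the diagonal, transposition, inclusion and composition of relations.
\end{lem}

\begin{proof}
The first two claims are clear. In the definition of the order, the last requirement is inclusion of
the graphs, and it implies the other two because $K=RR^*$ and $L=R^*R$.

Let $\phi$ and $\psi$ have graphs $R$ and $Q$. The sets $\{aRQ\}$, $\{RbQ\}$ and $\{RQc\}$ coincide,
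and their elements are nonempty and cover all pairs. If $Rb'Q$ meets $RbQ$, then by \eqref{eq:meet},
$b'$ meets $LbM$. Hence $b'\subseteq LbM$ and $Rb'Q\subseteq RLbMQ=RbQ$, with equality by symmetry.
So $RQ$ is a based link, and is the graph of a $\Cc$-morphism whose closed subsets are $RMR^*$ and
$Q^*LQ$. By \eqref{eq:meet}, $a$ lies in $RMR^*$ exactly when $aR$ meets, and hence equals, $Rb$ for
some $b\in M$. By \eqref{eq:match}, this means $a\in K'$. Symmetrically, $Q^*LQ=N'$. The isomorphism
sends $xK'$ to $x''N'$ whenever $(x,x'')\in RQ$, so it is $h$.
\end{proof}

\section{Labellings and actions}\label{sec:label}

From now on, $T$ and $U$ are schemes on based sets $(X,x_*)$ and $(Y,y_*)$. A \emph{labelling} of a
scheme by $T$ is a bijection from $T$ to its set of members which preserves the diagonal,
transposition and intersection numbers. (A labelled scheme is called a $\tau_T$-scheme in \cite{F}.)

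\begin{defn}[{\cite[Definition 4.1]{F}}]\label{def:action}
An \emph{action} $\zeta$ of $U$ on $T$ assigns to each $y\in Y$ a scheme $T_y$ on $X$ with a
labelling $t\mapsto t_y$, and to each pair $(y,y')$ a $\Cc$-morphism $\zeta_y^{y'}:T_y\to T_{y'}$, so
that:
\begin{enumerate}
\item[(1)] $T_{y_*}=T$, with the identity labelling;
\item[(2)] each $\zeta_y^y$ is the identity;
\item[(3)] $\zeta_{y'}^y=(\zeta_y^{y'})^*$;
\item[(4)] for $\zeta_y^{y'}=(K,L,f)$, the set of $(a,b)\in T\times T$ with $(a_y)^Kf=(b_{y'})^L$
depends only on the member of $U$ containing $(y,y')$;
\item[(5)] $\zeta_{y_1}^{y_3}\leq\zeta_{y_1}^{y_2}\zeta_{y_2}^{y_3}$ for all $y_1,y_2,y_3\in Y$.
\end{enumerate}
If only (1)--(4) are required, we speak of a \emph{pre-action}.
\end{defn}

In \cite{F}, axiom (4) is phrased in terms of the map on subsets of $T$ induced by this set of pairs,
which carries the same information.

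\begin{defn}\label{def:product}
Let $\zeta$ be a pre-action and $Z=Y\times X$. For $u\in U$ and $t\in T$, let $[u,t]$ consist of the
pairs $((y,x),(y',x'))$ with $(y,y')\in u$ and $((xK)f,x'L)\in(t_{y'})^L$, where
$(K,L,f)=\zeta_y^{y'}$. The set of all relations $[u,t]$ is denoted by $U\ltimes_\zeta T$.
\end{defn}

\begin{notn}\label{notn:links}
We regard $T_y$ as a scheme on $Z_y=\{y\}\times X$, with basepoint $o_y=(y,x_*)$, and write
$R_{yy'}\subseteq Z_y\times Z_{y'}$ for the graph of $\zeta_y^{y'}$. We put
\[\tilde t=\bigcup_{y\in Y}t_y,\qquad r_u=\bigcup_{(y,y')\in u}R_{yy'},\qquad
\bar u=\bigcup_{(y,y')\in u}Z_y\times Z_{y'}.\]
\end{notn}

By Lemmas~\ref{lem:link} and~\ref{lem:dict}, giving the $\zeta_y^{y'}$ is the same as giving based
links $R_{yy'}$, and axioms (2)--(5) take the following form:
\begin{enumerate}
\item[(2)] $R_{yy}=1_{Z_y}$;
\item[(3)] $R_{y'y}=R_{yy'}^*$;
\item[(4)] if $a_yR_{yy'}=R_{yy'}b_{y'}$ for some $(y,y')\in u$, then $\tilde ar_u=r_u\tilde b$;
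\item[(5)] $R_{y_1y_3}\subseteq R_{y_1y_2}R_{y_2y_3}$.
\end{enumerate}
By \eqref{eq:block}, the definition of the product becomes $[u,t]=r_u\tilde t$. In particular,
$[u,1]=r_u$ and $[1,t]=\tilde t$.

\section{Schemes from actions}\label{sec:act}

In this section $\zeta$ is a pre-action.

\begin{lem}\label{lem:partition}
For each $u\in U$, the sets $\{\tilde ar_u:a\in T\}$ and $\{r_u\tilde b:b\in T\}$ are equal and form
a partition of $\bar u$. The set $U\ltimes_\zeta T$ is a partition of $Z\times Z$ which contains
$1_Z$ and is closed under transposition.
\end{lem}

\begin{proof}
Since each $R_{yy'}$ is a link, the relations $r_u\tilde b$ are nonempty and cover $\bar u$, and the
two sets are equal by (4). Suppose that $r_u\tilde b$ and $r_u\tilde c$ meet in $Z_y\times Z_{y'}$.
Then $R_{yy'}b_{y'}=R_{yy'}c_{y'}=a_yR_{yy'}$ for some $a$, and (4) gives
$r_u\tilde b=\tilde ar_u=r_u\tilde c$. Finally, the sets $\bar u$ partition $Z\times Z$, we have
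$[1,1]=1_Z$ by (2), and $(\tilde ar_u)^*=[u^*,a^*]$ by (3).
\end{proof}

It remains to examine regularity. For members $s\subseteq\bar u$ and $s'\subseteq\bar v$ of
$U\ltimes_\zeta T$, and $c\in T$, define
\[\nu(s,s',c)=\sum_{p\in T:\ r_u\tilde p=s}\ \ \sum_{q\in T:\ \tilde qr_v=s'}m_{pq}^c.\]

\begin{lem}\label{lem:count}
Let $(y_1,y)\in u$, $(y,y_3)\in v$ and $(z_1,z_3)\in R_{y_1y}\,c_y\,R_{yy_3}$. Then exactly
$\nu(s,s',c)$ points $z\in Z_y$ satisfy $(z_1,z)\in s$ and $(z,z_3)\in s'$.
\end{lem}

\begin{proof}
Choose $(e,e')\in c_y$ with $(z_1,e)\in r_u$ and $(e',z_3)\in r_v$. For $z\in Z_y$, define $p,q\in T$
by $(e,z)\in p_y$ and $(z,e')\in q_y$. Each pair $(p,q)$ arises from exactly $m_{pq}^c$ points $z$.
Since $(z_1,z)\in r_u\tilde p$ and $(z,z_3)\in\tilde qr_v$, Lemma~\ref{lem:partition} shows that $z$
is to be counted exactly when $r_u\tilde p=s$ and $\tilde qr_v=s'$.
\end{proof}

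\begin{thm}\label{thm:regular}
The partition $U\ltimes_\zeta T$ is a scheme if and only if $\zeta$ is an action.
\end{thm}

\begin{proof}
Assume (5). Take members $s\subseteq\bar u$, $s'\subseteq\bar v$ and $[w,t]$, and use
Lemma~\ref{lem:partition} to choose $c$ with $r_v\tilde t=\tilde cr_v$. Let $(z_1,z_3)\in[w,t]$ lie
in $Z_{y_1}\times Z_{y_3}$. Every point of $z_1s\cap z_3s'^*$ lies in $Z_y$ for one of the $m_{uv}^w$
elements $y\in y_1u\cap y_3v^*$. For each such $y$,
\[(z_1,z_3)\in R_{y_1y_3}t_{y_3}\subseteq R_{y_1y}R_{yy_3}t_{y_3}=R_{y_1y}\,c_y\,R_{yy_3}.\]
By Lemma~\ref{lem:count}, $|z_1s\cap z_3s'^*|=m_{uv}^w\,\nu(s,s',c)$. This does not depend on
$(z_1,z_3)$, so $U\ltimes_\zeta T$ is a scheme.

Conversely, assume that it is a scheme, and let $(y_1,y_2)\in u$, $(y_2,y_3)\in v$ and
$(y_1,y_3)\in w$. For $(z_1,z_3)\in R_{y_1y_3}$, Lemma~\ref{lem:count} with $c=1$ gives
\[|z_1r_u\cap z_3r_v^*|=\nu(r_u,r_v,1)\cdot
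\bigl|\{y\in y_1u\cap y_3v^*:(z_1,z_3)\in R_{y_1y}R_{yy_3}\}\bigr|,\]
as the remaining $y$ contribute no points. The left side is constant on $r_w$, and
$\nu(r_u,r_v,1)\geq m_{11}^1=1$. For the pair $(o_{y_1},o_{y_3})$, the set on the right is all of
$y_1u\cap y_3v^*$, because the links are based. The same is therefore true for every pair in
$R_{y_1y_3}$. Taking $y=y_2$ gives (5).
\end{proof}

\section{The product is a split extension}\label{sec:prop}

Let $\zeta$ be an action, and give the scheme $S=U\ltimes_\zeta T$ the basepoint $o_{y_*}$. Put
$\tilde T=\{\tilde t:t\in T\}$, and define $i:Y\to Z$ by $yi=o_y$.

\begin{prop}\label{prop:split}
The set $\tilde T$ is a normal closed subset of $S$, whose subscheme on the coset of the basepoint is
isomorphic to $T$. The map $i$ is a based morphism $U\to S$, and $i\pi$ is an isomorphism. For all
$u\in U$ and $t\in T$, both $\tilde t(ui)$ and $(ui)\tilde t$ are members of $S$.
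\end{prop}

\begin{proof}
As a relation, $\tilde T$ is the equivalence relation with classes $Z_y$. So it is closed, and its
subscheme on $Z_{y_*}$ is $T$ by (1). Since the links are based, $i$ is a morphism with $ui=r_u$. The
last assertion now follows from Lemma~\ref{lem:partition}. By the same lemma, each member
$s\subseteq\bar u$ can be written as $r_u\tilde b=\tilde ar_u$, and
\[s\tilde T=r_u\tilde T=\bar u=\tilde Tr_u=\tilde Ts.\]
Hence $\tilde T$ is normal, and the bijection $i\pi:y\mapsto Z_y$ sends $u$ onto $s^{\tilde T}$.
\end{proof}

\section{Examples}\label{sec:example}

Let $T$ be the scheme with two members on $X=\{0,1,2\}$, based at $0$, and take $T_y=T$ for all $y$.
We describe links as relations on $X$. There are three based links from $T$ to itself: the full
relation $X\times X$, the diagonal, and the graph $\sigma$ of the transposition $(1\,2)$.

First let $U$ be the thin scheme of $\mathbb Z/4$. Take $R_{yy'}$ to be full when $y'-y$ is odd, and
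diagonal when it is even. Axioms (1)--(4) are clear. In (5), either the right side is full or all
three links are diagonal. The product has $12$ points and members of valencies $1,1,2,2,3,3$; it is
the scheme of \cite[Section 6]{F}.

Now let $U$ be the scheme with two members $1,u$ on $\{y_1,y_2,y_3\}$. Take
$R_{y_1y_3}=R_{y_3y_1}=\sigma$, and let all other links be diagonal. This is a pre-action for which
(5) fails. As Theorem~\ref{thm:regular} predicts, the product is not regular. Indeed, the graph $r_u$
consists of a triangle on the basepoints and a hexagon on the other six points, so some of its edges
lie in a triangle and some do not.

\section{Recovering the action}\label{sec:action}

Let $S$ be a based scheme on a set $Z$, with a closed subset $\tilde T$. Suppose that $\gamma$ is a
based isomorphism from $T$ to the subscheme on the coset of the basepoint, that $i:U\to S$ is a based
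morphism for which $i\pi$ is an isomorphism, and that Condition~\ref{con:hyp} holds. We do not assume
that $\tilde T$ is normal.

Put $o_y=yi$, $Z_y=o_y\tilde T$ and $r_u=ui$. The $Z_y$ are the distinct cosets of $\tilde T$, and we
define $\bar u$ from them as in Notation~\ref{notn:links}. Since $(o_y,o_{y'})\in r_u$ for
$(y,y')\in u$, we have $r_1=1_Z$ and $r_u^*=r_{u^*}$. For $t\in T$, let $\tilde t$ be the member of
$\tilde T$ which restricts to $t\gamma$ on $Z_{y_*}$.

\begin{lem}\label{lem:members}
For each $u\in U$,
\[\{\tilde tr_u:t\in T\}=\{s\in S:s\subseteq\bar u\}=\{r_u\tilde t:t\in T\},\]
and this set is a partition of $\bar u$.
\end{lem}

\begin{proof}
Since $i\pi$ is an isomorphism, $\bar u=\tilde Tr_u\tilde T$. So $\bar u$ is an $S$-relation
containing $r_u\tilde T$. Any member $s\subseteq\bar u$ is total, and so contains a pair
$(o_{y_*},z)$, where $z\in Z_y$ for some $y\in y_*u$. This pair lies in $r_u\tilde T$, because
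$(o_{y_*},o_y)\in r_u$. Hence $s\subseteq r_u\tilde T$, and so $\bar u=r_u\tilde T$. Each
$r_u\tilde t=(\tilde t^*r_{u^*})^*$ is a member of $S$ by Condition~\ref{con:hyp}. This proves the
second equality, and the first is its transpose for $u^*$.
\end{proof}

\begin{thm}\label{thm:converse}
There is an action $\zeta$ of $U$ on $T$ such that $S$ is isomorphic to $U\ltimes_\zeta T$ as a based
scheme.
\end{thm}

\begin{proof}
Let $T_y$ be the subscheme on $Z_y$, labelled by $t_y=\tilde t\cap(Z_y\times Z_y)$. All cosets have
$|X|$ points, so we may choose bijections $X\to Z_y$ sending $x_*$ to $o_y$, using $\gamma$ when
$y=y_*$. They identify $Z$ with $Y\times X$ in such a way that (1) holds.

For $(y,y')\in u$, put $R_{yy'}=r_u\cap(Z_y\times Z_{y'})$. This relation contains $(o_y,o_{y'})$,
and (2) and (3) hold. The intersections of $\tilde ar_u$ and $r_u\tilde b$ with $Z_y\times Z_{y'}$
are the nonempty relations $a_yR_{yy'}$ and $R_{yy'}b_{y'}$. So by Lemma~\ref{lem:members}, $R_{yy'}$
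is a based link. If $a_yR_{yy'}=R_{yy'}b_{y'}$, then the members $\tilde ar_u$ and $r_u\tilde b$ of
$S$ meet, and are therefore equal. This is (4).

Thus the links define a pre-action $\zeta$, whose relations $\tilde t$ and $r_u$ in
Notation~\ref{notn:links} are the present ones. By Lemma~\ref{lem:members}, the relations
$[u,t]=r_u\tilde t$ are precisely the members of $S$; that is, $U\ltimes_\zeta T=S$. Since $S$ is a
scheme, $\zeta$ is an action by Theorem~\ref{thm:regular}.
\end{proof}

\begin{rem}
The use of basepoints is no restriction. Given a semidirect product as in Definition~\ref{def:semi},
choose $y_*$ so that $y_*i$ lies in a coset whose subscheme is isomorphic to $T$. Base $S$ at $y_*i$,
and base $T$ at the corresponding point. Theorem~\ref{thm:regular}, Proposition~\ref{prop:split} and
Theorem~\ref{thm:converse} then show that the semidirect products of $T$ by $U$ satisfying
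Condition~\ref{con:hyp} are, up to isomorphism, exactly the products of actions of $U$ on $T$.
\end{rem}

\end{document}
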